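\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dl}{\mathrm{d}\!\mathrm{l}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Euler vector fields and the relative de~Rham Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuntz and Deninger described the relative de~Rham Witt complex of an arbitrary commutative algebra, for an arbitrary truncation set, by sequences of ordinary differential forms on a free presentation. Their comparison theorem depends on the theory of basic Witt differentials of Langer and Zink. We give a short proof which uses only the axioms of a Witt complex and the first properties of Witt vectors. It treats all primes at once. The main step is an application of Cartan's homotopy formula to the vector fields $t_j\,\partial/\partial t_j$.
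\end{abstract}
\maketitle

\section*{Introduction}

The relative de~Rham Witt complex $W_S\Omega^\bullet_{R/R_0}$ of an $R_0$-algebra $R$ is characterized by a universal property: as a functor of the truncation set $S$, it is the initial Witt complex over $R$ with $W(R_0)$-linear differential \cite{H}, \cite{Ch}. Such a characterization provides generators, but it does not tell us how to decide whether a given expression in them is zero.

Cuntz and Deninger \cite{CD} found a concrete model. Choose a surjection $A_0\to R_0$ from a ring without $\Z$-torsion, and write $R=A/I$ for a polynomial algebra $A$ over $A_0$. The ghost map embeds $W_S(A)$ into the algebra
\[
G_S=(\Omega^\bullet_{A/A_0}\otimes\Q)^S\quad\text{with differential}\quad \dl((\omega_\nu))=(\nu^{-1}d\omega_\nu)\;.
\]
Let $X^\bullet_S(A)$ be the closed differential graded subring generated by $W_S(A)$. Dividing it by the closed differential graded ideal generated by $W_S(I)$ gives their complex $E_S\Omega^\bullet_{R/R_0}$. The main result of \cite{CD}, Theorem 3.12 there, says that the canonical morphism
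\begin{equation}\label{eq:main}
\lambda_S:W_S\Omega^\bullet_{R/R_0}\longrightarrow E_S\Omega^\bullet_{R/R_0}
\end{equation}
is an isomorphism for all $R_0$, $R$ and $S$. In this note we give a simpler proof.

The argument in \cite{CD} reduces the theorem to the fact that $W_S\Omega^\bullet_{A/A_0}$ has no $\Z$-torsion, and this is where the difficulty lies. The fact is quoted from \cite{Ch}, Proposition 1.2.17. To prove it one localizes at each prime $p$, splits the complex into $p$-typical factors, identifies these with the complexes of Langer and Zink, and applies their structure theorem, \cite{LZ}, Proposition 2.17. The latter requires the calculus of basic Witt differentials, which are indexed by weights and by partitions of their supports. The more recent description of $W_S\Omega^\bullet$ by L\"unnemann \cite{L} relies on the same theorem. The approach of Bhatt, Lurie and Mathew \cite{BLM} is different, but it concerns $\F_p$-algebras.

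We show directly that $E\Omega^\bullet_{R/R_0}$ is initial. None of the results just mentioned is used, nor is the existence of an initial object. The idea can be explained in a few lines. Let $S$ be finite. In any Witt complex over $A=A_0[t]$ with $W(A_0)$-linear differential, an expression in Witt vectors and their differentials is a sum of terms
\[
z=V_n\omega+dV_n\xi\;.
\]
Here $\omega$ and $\xi$ are ordinary forms in the $[t_j]$ with coefficients in $W_{S/n}(A_0)$, homogeneous of a multidegree $k=(k_j)$ with $\gcd(n,k)=1$. The ghost components keep different pairs $(n,k)$ apart. If they vanish, then $n\omega+d\xi=0$ for every term. From $V_nd=n\,dV_n$ we get $nz=0$. The same relation and Cartan's formula give $k_jz=0$ for all $j$. Hence $z=0$. Thus all relations among ghost components already follow from the axioms, and this is the content of the theorem.

Several ingredients are classical. The grading by fractional weights $k/n$ goes back to Deligne's complex of integral forms, see \cite{I}, I.2. Generators of the types $V_n\omega$ and $dV_n\xi$ occur in \cite{I}, in \cite{LZ}, \S\,2, and in the formula of Hesselholt and Madsen for polynomial extensions \cite{HM}. The map of de~Rham complexes induced by $t_j\mapsto[t_j]$ is used in \cite{LZ}. Cartan's formula is the usual tool for the Poincar\'e lemma, and a weight by weight analysis of related complexes by means of Koszul complexes appears in \cite{BMS}. A description for $\lambda$-rings in the second arXiv version of \cite{Ch}, which we have not seen, is mentioned in \cite{CD}. Our contribution is the observation that no normal form for the pair $(\omega,\xi)$ is needed, because the homotopy formula disposes of all relations at once.

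Section \ref{sec:1} derives some known identities from the axioms. Section \ref{sec:2} recalls the construction of \cite{CD} and verifies that it yields a Witt complex. These two sections are included so that no result of \cite{CD} has to be quoted. The new argument is in section \ref{sec:3}.

\section{Preliminaries}\label{sec:1}

This section fixes the notation for Witt vectors and Witt complexes. Ungraded rings are commutative and unital. A dg-ring is a non-negatively graded anticommutative ring with an antiderivation $d$ of degree one such that $d^2=0$. Products, limits and closures of graded groups are formed degree by degree.

A truncation set is a subset $S$ of $\N=\{1,2,\ldots\}$ which contains the divisors of its elements. We put $S/n=\{\nu\in\N\mid n\nu\in S\}$ for all $n\in\N$. The empty set is allowed, and the rings attached to it are zero. For a possibly graded ring $B$ define $F_n:B^S\to B^{S/n}$ and $V_n:B^{S/n}\to B^S$ by
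\begin{equation}\label{eq:FV}
(F_nx)_\nu=x_{n\nu}\;,\qquad
(V_ny)_\nu=\begin{cases} n\,y_{\nu/n}&\text{if } n\mid\nu\\ 0&\text{otherwise.}\end{cases}
\end{equation}

We use the following standard facts on Witt vectors, see \cite{H}, \S\,1. The ring $W_S(A)$ is the set $A^S$ with a functorial ring structure for which the restrictions $W_S(A)\to W_T(A)$ and the ghost map
\[
w=(w_\nu):W_S(A)\longrightarrow A^S\;,\quad w_\nu((a_n))=\sum_{n\mid\nu}n\,a_n^{\nu/n}
\]
are ring homomorphisms. If $A$ has no $\Z$-torsion then $w$ is injective, so that $W_S(A)$ has no $\Z$-torsion either. There are natural ring homomorphisms $F_n$ and additive maps $V_n$ which correspond to \eqref{eq:FV} under $w$. The Teichm\"uller map $a\mapsto[a]=(a,0,\ldots)$ is multiplicative and $F_n[a]=[a]^n$. For finite $S$ we have
\begin{equation}\label{eq:sum}
(a_n)_{n\in S}=\sum_{n\in S}V_n[a_n]\quad\text{in } W_S(A)\;.
\end{equation}
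For an ideal $I\subset A$, the subset $W_S(I)=I^S$ is the kernel of the surjection $W_S(A)\to W_S(A/I)$. In particular these ideals are preserved by $F_n$ and $V_n$.

\begin{definition}\label{def:witt}
Let $R$ be an $R_0$-algebra. A Witt complex over $R/R_0$ is a contravariant functor $S\mapsto M_S$ from truncation sets to dg-rings such that $M_S=\varprojlim M_T$, where $T$ runs over the finite truncation subsets of $S$. It is equipped with natural ring homomorphisms $\eta:W_S(R)\to M^0_S$, natural homomorphisms of graded rings $F_n:M_S\to M_{S/n}$ and natural homomorphisms of graded groups $V_n:M_{S/n}\to M_S$. The maps $F_n$ and $V_n$ commute with $\eta$, and the following relations hold:
\begin{enumerate}
\item[(W1)] $F_1=V_1=\id$, $F_mF_n=F_{mn}$, $V_mV_n=V_{mn}$, $F_nV_n=n$, and $F_mV_n=V_nF_m$ if $\gcd(m,n)=1$,
\item[(W2)] $xV_n(y)=V_n(F_n(x)y)$, or equivalently $V_n(y)x=V_n(yF_n(x))$,
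\item[(W3)] $F_ndV_n=d$,
\item[(W4)] $F_nd\eta[a]=\eta[a]^{n-1}d\eta[a]$ for $a\in R$,
\item[(W5)] $d\eta(c)=0$ for $c$ in the image of $W_S(R_0)$.
\end{enumerate}
A morphism is a natural homomorphism of dg-rings commuting with $\eta$, $F_n$ and $V_n$.
\end{definition}

These are the Witt complexes with $W(R_0)$-linear differential considered in \cite{Ch}, section 1.2 and in \cite{CD}. The additional terms in \cite{H}, Definition 4.1 are multiples of $d\eta[-1]$, which is zero by (W5). Witt complexes and their morphisms need only be given on finite truncation sets, since they extend uniquely by passage to the limit. We usually omit $\eta$ from the notation.

The next identities are well known, cf.\ \cite{H}, \S\,4 and \cite{CD}, Lemma 3.7.

\begin{lemma}\label{lem:id}
The following relations hold in every Witt complex over $R/R_0$.\\
a) $V_n(x\,dy)=V_n(x)\,dV_n(y)$.\\
b) $V_nd=n\,dV_n$, and hence $dV_nd=0$.\\
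c) $dF_n=nF_nd$.\\
d) Write $m=gm'$ and $n=gn'$ with $g=\gcd(m,n)$, and choose integers $u,v$ with $um'+vn'=1$. Then
\[
F_mV_n=g\,V_{n'}F_{m'}\quad\text{and}\quad F_mdV_n=u\,dV_{n'}F_{m'}+v\,V_{n'}F_{m'}d\;.
\]
e) $d[a]\,d[a]=0$ for $a\in R$.
\end{lemma}

\begin{proof}
a) Substitute $dy=F_ndV_ny$ and apply (W2).\\
b), c) By (W2), the map $V_nF_n$ is multiplication by $V_n(1)$. It commutes with $d$ by (W5). Using (W3) we get
\begin{align*}
V_nd&=V_nF_ndV_n=dV_nF_nV_n=n\,dV_n\;,\\
dF_n&=F_ndV_nF_n=F_nV_nF_nd=nF_nd\;.
\end{align*}
d) The first formula follows from (W1). By (W3), b) and c) we have
\[
F_mdV_n=(um'+vn')F_{m'}dV_{n'}=u\,dF_{m'}V_{n'}+v\,F_{m'}V_{n'}d\;,
\]
and $F_{m'}$ commutes with $V_{n'}$.\\
e) Every $S$ has the form $S'/2$, for example with $S'=S\cup2S$. Hence (W4) and c) give $d[a]\,d[a]=d([a]\,d[a])=dF_2d[a]=2F_2dd[a]=0$.
\end{proof}

Let $M$ be a Witt complex over an algebra $A/A_0$ and let $I\subset A$ be an ideal. For finite $S$ we write $M_S(I)$ for the subgroup of $M_S$ generated by the products
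\[
x_0\,dx_1\cdots dx_q\quad\text{with } q\ge0 \text{, all } x_i\in W_S(A)\text{ and at least one } x_i\in W_S(I)\;.
\]
Thus $M_S(A)$ is the dg-subring generated by the image of $W_S(A)$, and $M_S(I)$ is the dg-ideal of $M_S(A)$ generated by the image of $W_S(I)$.

\begin{lemma}\label{lem:stable}
The groups $M_S(I)$ are preserved by the restrictions and by all $F_m$ and $V_n$. In particular the $M_S(A)$ define a Witt complex $M(A)$ over $A/A_0$.
\end{lemma}

\begin{proof}
For the restrictions this is clear. By Lemma \ref{lem:id} a) we have
\[
V_n(x_0\,dx_1\cdots dx_q)=V_n(x_0)\,dV_n(x_1)\cdots dV_n(x_q)\;,
\]
which settles the case of $V_n$. For $a\in I$, Lemma \ref{lem:id} d) and (W4) now show that
\[
F_mdV_n[a]=u\,dV_{n'}[a^{m'}]+v\,V_{n'}([a]^{m'-1}d[a])\in M_{S/m}(I)\;.
\]
By \eqref{eq:sum} it follows that $F_m$ maps $dW_S(I)$ into $M_{S/m}(I)$, as it does $W_S(I)$. This applies to the ideal $A$ as well. Since $F_m$ is multiplicative, the lemma follows.
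\end{proof}

\section{The complex of Cuntz and Deninger}\label{sec:2}

Here we recall the construction from \cite{CD}, section 3, and check that it gives a Witt complex. A presentation $(\pi)$ of an $R_0$-algebra $R$ consists of a surjection $A_0\to R_0$ from a ring without $\Z$-torsion and a surjection of $A_0$-algebras
\[
\pi:A=A_0[t_j\mid j\in J]\longrightarrow R\;.
\]
The set $J$ may be infinite, and we denote the kernel of $\pi$ by $I$. The presentation is called free if $A_0$ is a polynomial ring over $\Z$. Every algebra has a free presentation.

Consider the graded ring $G_S=(\Omega^\bullet_{A/A_0}\otimes\Q)^S$ with the product of the discrete topologies. We equip it with the operators \eqref{eq:FV}, with the differential $\dl((\omega_\nu))=(\nu^{-1}d\omega_\nu)$, and with the injective map $\eta=w:W_S(A)\to A^S\subset G^0_S$. Then $G$ is a Witt complex over $A/A_0$. Indeed, (W1) and (W2) are immediate from \eqref{eq:FV}, and (W5) holds because $dA_0=0$. For (W3) and (W4) note that
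\[
(F_n\dl V_ny)_\nu=(n\nu)^{-1}d(ny_\nu)=(\dl y)_\nu\quad\text{and}\quad(\dl[a])_\nu=a^{\nu-1}da\;.
\]

\begin{definition}[\cite{CD}]\label{def:E}
Let $X_S(A)$ and $X_S(I)$ be the closed subgroups of $A^S$ generated by the elements $w(V_n[a])$ with $n\in S$ and with $a\in A$ and $a\in I$ respectively. Let $X^\bullet_S(A)\subset G_S$ be the closed dg-subring generated by $X_S(A)$, and let $X^\bullet_S(I,A)\subset X^\bullet_S(A)$ be the closed dg-ideal generated by $X_S(I)$. Put
\[
E_S\Omega^\bullet(\pi)=X^\bullet_S(A)/X^\bullet_S(I,A)\;.
\]
If $(\pi)$ is free, this dg-ring is denoted by $E_S\Omega^\bullet_{R/R_0}$.
\end{definition}

\begin{proposition}\label{prop:E}
The structure maps of $G$ make $E\Omega^\bullet(\pi)$ into a Witt complex over $R/R_0$ for which $\eta:W_S(R)\to E_S\Omega^0(\pi)$ is an isomorphism. The topology of $E_S\Omega^\bullet(\pi)$ is that of the limit of the discrete rings $E_T\Omega^\bullet(\pi)$ for finite $T\subset S$.
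\end{proposition}

\begin{proof}
For finite $S$ the ring $G_S$ is discrete, and \eqref{eq:sum} gives $X_S(A)=w(W_S(A))$ and $X_S(I)=w(W_S(I))$. Therefore
\begin{equation}\label{eq:E}
E_S\Omega^\bullet(\pi)=G_S(A)/G_S(I)\;.
\end{equation}
Since $w$ is injective, the part of degree zero is $W_S(A)/W_S(I)=W_S(R)$. By Lemma \ref{lem:stable} all operators descend to \eqref{eq:E}. So do the axioms, where for (W4) and (W5) we use the surjectivity of $A\to R$ and $A_0\to R_0$.

Now let $S$ be arbitrary and let $T\subset S$ be finite. The projection $G_S\to G_T$ is a continuous homomorphism to a discrete dg-ring. It sends $w(V_n[a])$ to the element of the same name if $n\in T$ and to zero otherwise. Hence it maps $X^\bullet_S(A)$ onto $G_T(A)$ and $X^\bullet_S(I,A)$ onto $G_T(I)$. A closed subgroup of $G_S=\varprojlim G_T$ is the limit of its projections, so that
\[
X^\bullet_S(A)=\varprojlim G_T(A)\quad\text{and}\quad X^\bullet_S(I,A)=\varprojlim G_T(I)\;.
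\]
The limits may be taken over the cofinal sequence $T=S\cap\{1,\ldots,r\}$, and the transition maps of $(G_T(I))$ are surjective. It follows that $E_S\Omega^\bullet(\pi)=\varprojlim E_T\Omega^\bullet(\pi)$. Finally, since $X^\bullet_S(I,A)\to G_T(I)$ is surjective, the kernel of $X^\bullet_S(A)\to G_T(A)$ maps onto the kernel of $E_S\Omega^\bullet(\pi)\to E_T\Omega^\bullet(\pi)$. Thus the quotient topology is the limit topology.
\end{proof}

\section{The universal property}\label{sec:3}

In this section we prove that $E\Omega^\bullet(\pi)$ is initial. As before, $A=A_0[t_j\mid j\in J]$ and $A_0$ has no $\Z$-torsion. In the three lemmas below all truncation sets are finite.

Let $D_S$ be the ordinary de~Rham complex of the polynomial algebra $W_S(A_0)[t_j\mid j\in J]$ over $W_S(A_0)$. A weight is a family $k=(k_j)_{j\in J}$ of non-negative integers, almost all zero. Fix a total order on $J$. The monomial forms
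\[
e_{k,K}=t^k\,\frac{dt_{j_1}}{t_{j_1}}\cdots\frac{dt_{j_q}}{t_{j_q}}\;,\quad K=\{j_1<\ldots<j_q\}\subset\{j\mid k_j>0\}
\]
are a basis of $D_S$ over $W_S(A_0)$, and also of $\Omega^\bullet_{A/A_0}$ over $A_0$. In particular $D_S$ has no $\Z$-torsion. The $e_{k,K}$ of a fixed weight $k$ span a subcomplex $D_S(k)$. Let $\iota_j$ be the contraction with the Euler vector field $t_j\,\partial/\partial t_j$. The derivation $d\iota_j+\iota_jd$ of $D_S$ fixes $t_j$ and $dt_j$, and it kills $W_S(A_0)$ and all $t_l$, $dt_l$ with $l\ne j$. This gives Cartan's formula
\begin{equation}\label{eq:cartan}
d\iota_j+\iota_jd=k_j\quad\text{on } D_S(k)\;.
\end{equation}

Let $M$ be any Witt complex over $A/A_0$. By (W5) and Lemma \ref{lem:id} e), there is a unique homomorphism of dg-rings
\[
f:D_S\longrightarrow M_S\quad\text{with } f(t_j)=[t_j]\text{ and } f(c)=\eta(c)\text{ for } c\in W_S(A_0)\;.
\]
Define an additive map $\varphi_n:D_S\to D_{S/n}$ by $\varphi_n(c\,e_{k,K})=F_n(c)\,e_{nk,K}$. Since $F_n[t_j]=[t_j]^n$ and $F_nd[t_j]=[t_j]^{n-1}d[t_j]$, we have
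\begin{equation}\label{eq:Ff}
F_nf=f\varphi_n\;.
\end{equation}
For $n\in S$ and $\omega,\xi\in D_{S/n}$ set
\[
\sigma_n(\omega,\xi)=V_nf(\omega)+dV_nf(\xi)\in M_S\;.
\]
Morphisms of Witt complexes commute with $f$ and hence with $\sigma_n$. By Lemma \ref{lem:id} b),
\begin{equation}\label{eq:nsigma}
n\,\sigma_n(\omega,\xi)=V_nf(n\omega+d\xi)\;.
\end{equation}
A pair $(n,k)$ consisting of $n\in S$ and a weight $k$ is called \emph{reduced} if the greatest common divisor of $n$ and all the $k_j$ is $1$. A reduced pair is determined by the family of rational numbers $k/n$.

\begin{lemma}\label{lem:span}
Every element of $M_S(A)$ is a finite sum
\begin{equation}\label{eq:span}
\sum_{(n,k)\ \mathrm{reduced}}\sigma_n(\omega_{n,k},\xi_{n,k})\quad\text{with }\omega_{n,k},\,\xi_{n,k}\in D_{S/n}(k)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_S\subset M_S$ be the sum of the images of the maps $\sigma_n$ for $n\in S$. These graded groups are preserved by $d$. They are preserved by $V_m$ because of Lemma \ref{lem:id} b), and by $F_m$ because of Lemma \ref{lem:id} d) and \eqref{eq:Ff}.

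We claim that $Q_S$ is closed under multiplication. For $\theta\in D^q_S$ and $\omega\in D_{S/n}$ we have
\begin{align*}
f(\theta)\,V_nf(\omega)&=V_nf(\varphi_n(\theta)\,\omega)\;,\\
(-1)^qf(\theta)\,dV_nf(\omega)&=d\big(f(\theta)\,V_nf(\omega)\big)-f(d\theta)\,V_nf(\omega)\;.
\end{align*}
Hence $f(D_S)\,Q_S\subset Q_S$ for every $S$. For $x\in Q_S$ it follows that
\[
V_nf(\omega)\cdot x=V_n(f(\omega)\,F_nx)\in Q_S\;.
\]
By the Leibniz rule, $dV_nf(\omega)\cdot x$ then lies in $Q_S$ too. This proves the claim.

Next, $Q_S$ contains the image of $W_S(A)$. We use induction on $|S|$, the case $S=\emptyset$ being trivial. If $x\in W_S(A)$ has first component $\sum c_kt^k$ with $c_k\in A_0$, then $x-\sum[c_k][t^k]$ has first component zero. By \eqref{eq:sum} we can therefore write
\[
x=\sum_k[c_k][t^k]+\sum_{n\in S,\ n>1}V_n[a_n]\quad\text{with } a_n\in A\;.
\]
The first sum maps to $f(D_S)\subset Q_S$. For $n>1$ we have $|S/n|<|S|$, so that $[a_n]$ maps to $Q_{S/n}$ and $V_n[a_n]$ maps to $Q_S$.

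Thus $Q_S$ is a dg-subring containing the image of $W_S(A)$, and hence $M_S(A)\subset Q_S$. As a group, $Q_S$ is generated by the elements $V_nf(c\,e_{k,K})$ and their differentials. Write $(n,k)=(gn',gk')$ with $(n',k')$ reduced. Then \eqref{eq:Ff} and (W2) give
\[
V_nf(c\,e_{k,K})=V_{n'}V_g\big(c\,F_gf(e_{k',K})\big)=V_{n'}f\big(V_g(c)\,e_{k',K}\big)\;.
\]
So the generators with reduced pairs suffice.
\end{proof}

The next lemma is the heart of the proof. Note that $M$ is allowed to have torsion.

\begin{lemma}\label{lem:key}
Let $(n,k)$ be reduced and let $\omega,\xi\in D_{S/n}(k)$ satisfy $n\omega+d\xi=0$. Then $\sigma_n(\omega,\xi)=0$ in $M_S$.
\end{lemma}

\begin{proof}
Put $z=\sigma_n(\omega,\xi)$. By \eqref{eq:nsigma} we have $nz=0$. The hypothesis implies $n\,d\omega=0$, and hence $d\omega=0$ since $D_{S/n}$ has no $\Z$-torsion. For every $j$, formula \eqref{eq:cartan} therefore gives
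\[
k_j\omega=d\iota_j\omega\quad\text{and}\quad k_j\xi=d\iota_j\xi-n\,\iota_j\omega\;.
\]
Using Lemma \ref{lem:id} b) we obtain
\[
k_jz=(V_nd-n\,dV_n)f(\iota_j\omega)+dV_nd\,f(\iota_j\xi)=0\;.
\]
Since $n$ and the $k_j$ generate the unit ideal of $\Z$, it follows that $z=0$.
\end{proof}

\begin{lemma}\label{lem:ghost}
Take $M=G$. If a sum \eqref{eq:span} vanishes in $G_S$, then $n\omega_{n,k}+d\xi_{n,k}=0$ for every reduced pair $(n,k)$.
\end{lemma}

\begin{proof}
Write $n\omega_{n,k}+d\xi_{n,k}=\sum_Kc_{n,k,K}\,e_{k,K}$ with $c_{n,k,K}\in W_{S/n}(A_0)$. In $G$ the $\nu$-th components of $[t_j]$ and $\dl[t_j]$ are $t_j^\nu$ and $t_j^{\nu-1}dt_j$. Hence the $\nu$-th component of $f(c\,e_{k,K})$ is $w_\nu(c)\,e_{\nu k,K}$. In $G_S$ we may divide \eqref{eq:nsigma} by $n$. For $m\in S$ the $m$-th component of \eqref{eq:span} is therefore
\[
\sum_{\substack{(n,k)\ \mathrm{reduced}\\ n\mid m}}\ \sum_K\ w_{m/n}(c_{n,k,K})\,e_{mk/n,K}\;.
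\]
The basis elements in this sum are pairwise distinct, because $k/n$ determines $(n,k)$. So all coefficients vanish in $A_0\subset A_0\otimes\Q$. Letting $m$ vary, we find that all ghost components of $c_{n,k,K}$ are zero, and hence $c_{n,k,K}=0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $R_0$-algebra $R$ and every presentation $(\pi)$, the complex $E\Omega^\bullet(\pi)$ is an initial object in the category of Witt complexes over $R/R_0$. In particular, the canonical morphism of Witt complexes
\[
\lambda:W\Omega^\bullet_{R/R_0}\longrightarrow E\Omega^\bullet_{R/R_0}
\]
is an isomorphism, and \eqref{eq:main} is a topological isomorphism for every truncation set $S$.
\end{theorem}

\begin{proof}
Let $M$ be a Witt complex over $R/R_0$. We have to show that there is exactly one morphism $E\Omega^\bullet(\pi)\to M$. By Proposition \ref{prop:E} we may restrict attention to finite $S$. Uniqueness is then clear, since the dg-ring \eqref{eq:E} is generated by the image of $\eta$.

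For the existence, view $M$ as a Witt complex over $A/A_0$ via $\pi$. The product $P=G\times M$, with componentwise structure maps, is a Witt complex over $A/A_0$. By Lemma \ref{lem:stable} the two projections give morphisms of Witt complexes
\[
G(A)\xleftarrow{\ p_1\ }P(A)\xrightarrow{\ p_2\ }M\;.
\]
The map $p_1$ is surjective by the definition of $G(A)$. Suppose that $x\in P_S(A)$ satisfies $p_1(x)=0$. By Lemma \ref{lem:span} for $P$ we can write $x$ in the form \eqref{eq:span}. The corresponding sum in $G_S$ is $p_1(x)=0$, so Lemma \ref{lem:ghost} gives $n\omega_{n,k}+d\xi_{n,k}=0$ for all reduced $(n,k)$. Now Lemma \ref{lem:key} for $P$ shows that $x=0$.

Hence $p_1$ is an isomorphism, and $\mu=p_2p_1^{-1}:G(A)\to M$ is a morphism of Witt complexes over $A/A_0$. It kills the image of $W_S(I)$, because $W_S(A)\to M^0_S$ factors through $W_S(R)$. It therefore kills the dg-ideal $G_S(I)$. By \eqref{eq:E} it induces the required morphism $E\Omega^\bullet(\pi)\to M$.

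The complex $W\Omega^\bullet_{R/R_0}$ is initial in the same category (\cite{Ch}, section 1.2); this is the property by which $\lambda$ is defined. A morphism between initial objects is an isomorphism. Finally, for arbitrary $S$ both sides of \eqref{eq:main} carry the topology of the limit over the finite $T\subset S$, so that $\lambda_S=\varprojlim\lambda_T$ is a homeomorphism.
\end{proof}

The theorem also shows that $E\Omega^\bullet(\pi)$ is independent of the presentation, free or not, up to a unique isomorphism. Moreover, the absence of torsion on which the proof in \cite{CD} was based is now a consequence.

\begin{cor}\label{cor:poly}
Let $A$ be a polynomial algebra over a ring $A_0$ without $\Z$-torsion. Then $W_S\Omega^\bullet_{A/A_0}$ has no $\Z$-torsion. For finite $S$ there is an isomorphism of graded groups
\[
W_S\Omega^\bullet_{A/A_0}\cong\bigoplus_{(n,k)\ \mathrm{reduced}}\big(nD_{S/n}(k)+dD_{S/n}(k)\big)\;.
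\]
\end{cor}

\begin{proof}
For the presentation given by the identity maps, Theorem \ref{thm:main} identifies $W_S\Omega^\bullet_{A/A_0}$ with the subring $X^\bullet_S(A)$ of the $\Q$-algebra $G_S$. For finite $S$ this subring is $G_S(A)$. Map the summand with index $(n,k)$ to $G_S$ by $n^{-1}V_nf$. By \eqref{eq:nsigma} this sends $n\omega+d\xi$ to $\sigma_n(\omega,\xi)$, which lies in $G_S(A)$ by Lemma \ref{lem:stable}. The resulting map from the direct sum to $G_S(A)$ is surjective by Lemma \ref{lem:span} and injective by Lemma \ref{lem:ghost}.
\end{proof}

\begin{thebibliography}{BMS}

\bibitem[BLM]{BLM} B.~Bhatt, J.~Lurie, A.~Mathew, \emph{Revisiting the de~Rham--Witt complex}. Ast\'erisque 424 (2021).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}. Publ. Math. Inst. Hautes \'Etudes Sci. 128 (2018), 219--397.

\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{Big de~Rham-Witt cohomology: basic results}. Doc. Math. 19 (2014), 567--599; arXiv:1211.6006. Numbering as cited in \cite{CD}.

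\bibitem[CD]{CD} J.~Cuntz, C.~Deninger, \emph{Witt vector rings and the relative de~Rham Witt complex}, with an appendix by U.~Zannier. J. Algebra 440 (2015), 545--593; arXiv:1410.5249.

\bibitem[H]{H} L.~Hesselholt, \emph{The big de~Rham--Witt complex}. Acta Math. 214 (2015), 135--207.

\bibitem[HM]{HM} L.~Hesselholt, I.~Madsen, \emph{On the de~Rham--Witt complex in mixed characteristic}. Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 1--43.

\bibitem[I]{I} L.~Illusie, \emph{Complexe de de~Rham--Witt et cohomologie cristalline}. Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 501--661.

\bibitem[LZ]{LZ} A.~Langer, T.~Zink, \emph{De~Rham--Witt cohomology for a proper and smooth morphism}. J. Inst. Math. Jussieu 3 (2004), 231--314.

\bibitem[L]{L} M.~L\"unnemann, \emph{A geometric approach to the relative de~Rham-Witt complex in the smooth, $\Z$-torsion free case}. arXiv:2311.02220 (2023).

\end{thebibliography}
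\end{document}
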